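\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hull}{Hull}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorollary}[lettertheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

\title{Coherence of Left-Orderable One-Relator Products}
\author{Claude}
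\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A,B$ be coherent left-orderable groups, and let $w\in A*B$ be neither a proper power nor conjugate into a factor. We prove that $A*B/\nc{w}$ is coherent whenever the relation $w=1$ can be realised in a left-orderable group containing $A$ and $B$. This is automatic for relators in the kernel of $A*B\to A\times B$. Under the same hypothesis, we prove the Cohen--Lyndon theorem for $\nc{w}$. Both results were known for locally indicable factors. In place of the Magnus hierarchy and the division rings available in that case, we use a finiteness theorem for unique products in left-orderable groups and a dimension count for derivations.
\end{abstract}

\maketitle

\section{Introduction}

For forty years, one-relator products $G=A*B/\nc{w}$ with an arbitrary relator were understood only for locally indicable factors, following the work of Brodski\u{\i}, Howie and Short (see \cite{Brodskii,Howie82,Howie87}). In their solution of the Wiegold problem, Chen and Lodha \cite{ChenLodha} proved the Freiheitssatz for left-orderable factors. Gonz\'alez, Mittal and Wood \cite{GMW} then obtained asphericity, torsion-freeness and the subword and spelling theorems in this setting. These results say little about arbitrary subgroups of $G$.

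A group is \emph{coherent} if all its finitely generated subgroups are finitely presented. Jaikin-Zapirain and Linton \cite{JL} proved Baumslag's conjecture that one-relator groups are coherent, and with S\'anchez-Peralta they extended this as follows.

\begin{theorem}[\cite{JLS}]\label{theorem:JLS}
A one-relator product of coherent locally indicable groups is coherent.
\end{theorem}

Local indicability provides two tools here. One is a supply of infinite cyclic covers, on which the Magnus hierarchy and tower arguments depend. The other is the strong Atiyah conjecture \cite{JLA}, which embeds the rational group algebra in a division ring. A one-relator product of perfect groups has no infinite cyclic cover, and the Atiyah conjecture is not known for left-orderable groups. We show that an order can replace both tools.

We call $w\in A*B$ \emph{orderably solvable} if some homomorphism from $A*B$ to a left-orderable group kills $w$ and is injective on $A$ and on $B$.

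\begin{lettertheorem}[Corollary \ref{corollary:main}]\label{letter:main}
Let $A,B$ be coherent left-orderable groups, and let $w\in A*B$ be neither a proper power nor conjugate into a factor. If $w$ is orderably solvable, then $A*B/\nc{w}$ is left-orderable and coherent.
\end{lettertheorem}

By the Freiheitssatz of Chen and Lodha, $w$ is orderably solvable whenever $A*B/\nc{w}$ is left-orderable. This holds for locally indicable factors \cite{Howie82,BurnsHale}, so Theorem \ref{letter:main} contains the torsion-free case of Theorem \ref{theorem:JLS}. Since $A\times B$ is left-orderable, we also get the following, in which the factors may be perfect.

\begin{lettercorollary}\label{letter:cartesian}
Let $A,B$ be any coherent left-orderable groups, and let $w$ be a non-trivial element of the kernel of $A*B\to A\times B$ which is not a proper power. Then, $A*B/\nc{w}$ is coherent.
\end{lettercorollary}

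The proof does not need an order on the factors themselves. Write $w=a_1b_1\cdots a_nb_n$, with $n\geq1$, $a_i\in A\setminus\{1\}$ and $b_i\in B\setminus\{1\}$. A \emph{separating solution} of $w$ is a homomorphism $\varphi$ from $A*B$ to a left-orderable group which kills $w$ and takes distinct values on the $2n$ prefixes
\[
s_0=1,\quad s_1=a_1,\quad s_2=a_1b_1,\quad\ldots,\quad s_{2n-1}=a_1b_1\cdots a_n .
\]

\begin{lettertheorem}[Theorems \ref{theorem:CL} and \ref{theorem:coherence}]\label{letter:general}
Let $A,B$ be arbitrary groups, and suppose that $w\in A*B$ has a separating solution.
\begin{enumerate}
\item The group $\nc{w}$ is freely generated by the elements $fwf^{-1}$, as $f$ ranges over a suitable transversal of $\nc{w}$ in $A*B$.
\item If $A$ and $B$ are torsion-free and coherent, then $A*B/\nc{w}$ is coherent.
\end{enumerate}
\end{lettertheorem}

Conclusion (1) is the \emph{Cohen--Lyndon property}. It is due to Cohen and Lyndon \cite{CohenLyndon} for free groups and to Edjvet and Howie \cite{EdjvetHowie} for locally indicable factors. Its abelianised form is the identity theorem, proved for left-orderable factors in \cite{GMW}. We derive it from the following statement about left-orderable groups. In $\Z^d$, the statement follows from the finiteness of convex hulls. In general, we prove it by sweeping down a line on which the group acts, and applying induction at fixed points.

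\begin{lettertheorem}[Theorem \ref{theorem:hull}]\label{letter:hull}
Let $S\neq\varnothing$ and $E$ be finite subsets of a left-orderable group $Q$. Then, there are only finitely many finite sets $T\subseteq Q$ such that every unique product of $TS$ lies in $E$.
\end{lettertheorem}

\begin{remark}
We do not determine whether every $w$ as in the first sentence of Theorem \ref{letter:main} is orderably solvable. Our results therefore stop short of coherence for all torsion-free one-relator products of coherent left-orderable groups. They reduce that statement, and the Cohen--Lyndon property, to finding one solution of $w=1$ in a left-orderable overgroup of the factors.
\end{remark}

\noindent\textit{Organisation of the paper.} Section \ref{section:hulls} contains the proof of Theorem \ref{letter:hull} and the facts we need about $\ell^2$-dimension. In Section \ref{section:CL}, we establish the Cohen--Lyndon property and construct separating solutions. Coherence is proved in Section \ref{section:coherence}.

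\section{Finite Hulls and Background}\label{section:hulls}

For finite subsets $T,S$ of a group $Q$, a \emph{unique product} of $TS$ is an element which equals $ts$ for exactly one pair $(t,s)\in T\times S$. If $Q$ is left-ordered and $T,S$ are non-empty, then $\max TS$ is a unique product, because each of its factorisations has $s=\max S$.

\begin{definition}
Let $S\neq\varnothing$ and $E$ be finite subsets of $Q$. A finite set $T\subseteq Q$ is \emph{$(S,E)$-pinned} if all unique products of $TS$ belong to $E$. The union of all $(S,E)$-pinned sets is denoted by $\Hull(S,E)$.
\end{definition}

Note that a finite union of $(S,E)$-pinned sets is $(S,E)$-pinned.

\begin{theorem}\label{theorem:hull}
If $Q$ is left-orderable, then $\Hull(S,E)$ is finite.
\end{theorem}

\begin{proof}
We use induction on $|S|$, for all $Q$ and $E$ at once. If $S=\{s\}$, the hull is $Es^{-1}$. If $E$ is empty, so is the hull. Assume from now on that $|S|\geq2$ and $E\neq\varnothing$.

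Replacing $S$ by $s^{-1}S$ and each $T$ by $Ts$, for some $s\in S$, we may assume $1\in S$. A finite set is pinned exactly when its intersection with each left coset of $\langle S\rangle$ is pinned. If such an intersection is non-empty, then it yields a unique product, so the coset meets $E$. Only finitely many cosets meet $E$, and we treat them one at a time. After a left translation, we may thus assume $Q=\langle S\rangle$.

Now $Q$ is a non-trivial countable left-orderable group. It therefore has a right action on $\R$ by increasing homeomorphisms with no global fixed point (see \cite{DNR}). Define the \emph{height} of $q\in Q$ to be $h(q)=0\cdot q$, so that $h(qs)=h(q)\cdot s$. For $x\in\R$, put
\[
m(x)=\max_{s\in S}\,x\cdot s,\qquad S_x=\{s\in S\mid x\cdot s=m(x)\}.
\]
The function $m$ is continuous and strictly increasing, and $m(x)\geq x$. Moreover, $S_x\neq S$ for every $x$. Indeed, as $1\in S$, equality would make $x$ a global fixed point.

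\begin{claim}
Let $T$ be pinned and $x\in h(T)$. Then, some element of height $m(x)$ lies either in $E$, or in $tS$ for some $t\in T$ with $h(t)>x$.
\end{claim}

\begin{proof}
Let $T_x=\{t\in T\mid h(t)=x\}$, and let $p$ be a unique product of $T_xS_x$. Then $h(p)=m(x)$. If $p=ts$ with $t\in T$, $s\in S$ and $h(t)\leq x$, then necessarily $t\in T_x$ and $s\in S_x$. So either $p$ has a factorisation with $h(t)>x$, or $p$ is a unique product of $TS$ and lies in $E$.
\end{proof}

Write $C=\Hull(S,E)$, and let $C_{>x}$ and $C_{\geq x}$ be the sets of its elements of height $>x$ and $\geq x$. The claim with $x=\max h(T)$ shows that $h\leq\max h(E)$ on $C$. Reversing the orientation of $\R$ gives $h\geq\min h(E)$ on $C$. Suppose that $C$ is infinite. Then
\[
x_0=\inf\{x\mid C_{>x}\text{ is finite}\}
\]
is a real number.

We first show that $C_{\geq x_0}$ is finite. By continuity, there is $x_+>x_0$ such that $x_+\cdot s<m(x_0)$ for all $s\in S\setminus S_{x_0}$. The set $E'=E\cup C_{>x_+}S$ is finite. Given an $(S,E)$-pinned set $T$, let
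\[
T'=\{t\in T\mid x_0\leq h(t)\leq x_+\}.
\]
Suppose that $p\notin E'$ is a unique product of $T'S_{x_0}$, and consider any factorisation $p=ts$ with $t\in T$ and $s\in S$. We have $h(p)\geq m(x_0)$, which forces $h(t)\geq x_0$. As $p\notin E'$, we have $h(t)\leq x_+$. The choice of $x_+$ now forces $s\in S_{x_0}$. Hence $p$ is a unique product of $TS$, so $p\in E$, which is a contradiction. Therefore $T'$ is $(S_{x_0},E')$-pinned, and
\[
C_{\geq x_0}\subseteq C_{>x_+}\cup\Hull(S_{x_0},E').
\]
The right-hand side is finite by induction.

It follows that $E''=E\cup C_{\geq x_0}S$ is finite. Choose $x_-<x_0$ so that no element of $E''$ has height in the open interval $(m(x_-),m(x_0))$. Suppose that a pinned set $T$ has elements with height in $(x_-,x_0)$, and let $x$ be the largest such height. The claim then produces an element of $E''$ of height $m(x)$, which is impossible. Thus $C_{>x_-}=C_{\geq x_0}$ is finite, contradicting the definition of $x_0$.
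\end{proof}

A right-invariant order on $Q$ arranges the translates $qS$ so that each has a point belonging to no earlier translate. Theorem \ref{theorem:hull} lets us achieve this with a well-ordering.

\begin{corollary}\label{corollary:wellorder}
Let $S$ be a non-empty finite subset of a left-orderable group $Q$. Then, there are a well-ordering $\prec$ of the set $Q$ and elements $e_q\in qS$ such that $e_q\notin pS$ whenever $p\prec q$.
\end{corollary}

\begin{proof}
Each $qS$ lies in the coset $q\langle S\rangle$. We may list these cosets one after another, so we can assume that $Q=\langle S\rangle$ is countable.

Call a finite set $C\subseteq Q$ \emph{closed} if, for every non-empty finite $T$ disjoint from $C$, some unique product of $TS$ lies outside $CS$. The empty set is closed. We show that every finite set $D$ lies in a closed set. Let $C=\Hull(S,DS)$. This set contains $D$, and by Theorem \ref{theorem:hull} it is the largest $(S,DS)$-pinned set. Suppose $T$ is finite and disjoint from $C$, and all unique products of $TS$ lie in $CS$. Then every unique product of $(C\cup T)S$ is a unique product of $CS$. So $C\cup T$ is pinned, and $T$ is empty. Hence $C$ is closed.

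We can thus exhaust $Q$ by closed sets $\varnothing=C_0\subseteq C_1\subseteq\cdots$. List the finite sets $C_{i+1}\setminus C_i$ in order of increasing $i$, and order each of them from its last element to its first, as follows. If $T\neq\varnothing$ is the set of its elements not yet placed, choose a unique product $qs$ of $TS$ outside $C_iS$. Declare $q$ to be the last element of $T$, and put $e_q=qs$.
\end{proof}

We turn to the analytic background. For a countable group $H$, let $\U(H)\supseteq\Z H$ be the algebra of operators affiliated to its von Neumann algebra. We use the following standard facts \cite[Chapters 1 and 8]{Lueck}.
\begin{itemize}
\item The von Neumann dimension of Hilbert $H$-modules is additive and vanishes only on the zero module. If a bounded equivariant map has dense image, then its source has dimension at least that of its target.
\item A matrix in $M_c(\Z H)$ is invertible over $\U(H)$ if it acts injectively on $\ell^2(H)^c$.
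\item The ring $\U(H)$ is von Neumann regular, so finitely generated submodules of finitely generated projective modules are direct summands. Finitely generated projective modules have a non-negative additive dimension, which equals $1$ on $\U(H)$ and vanishes only on the zero module.
\end{itemize}

The next lemma is a matrix form of Linnell's theorem on analytic zero divisors for orderable groups \cite{Linnell}. Its proof is the usual argument with wandering subspaces.

\begin{lemma}\label{lemma:triangular}
Let $\varphi\colon H\to Q$ be a homomorphism to a left-ordered group, and let $q_1,\ldots,q_c\in Q$. Suppose that $P\in M_c(\Z H)$ satisfies $\varphi(g)q_k<q_j$ for all $j,k$ and all $g$ in the support of $P_{jk}$. Then, $1+P$ is invertible over $\U(H)$.
\end{lemma}

\begin{proof}
Let $I=H\times\{1,\ldots,c\}$, and define $\eta\colon I\to Q$ by $\eta(g,j)=\varphi(g)q_j$. Right multiplication of row vectors by $1+P$ is a bounded operator $\Phi$ on $\ell^2(I)$ which commutes with the left action of $H$. By hypothesis, $\Phi-1$ sends each basis vector to a combination of basis vectors with strictly smaller $\eta$.

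For $q\in\eta(I)$, let $V_{\leq q}$ and $V_{<q}$ be the closures of the images under $\Phi$ of $\ell^2(\{\eta\leq q\})$ and $\ell^2(\{\eta<q\})$. Let $W_q$ be the orthogonal complement of $V_{<q}$ in $V_{\leq q}$. The spaces $W_q$ are pairwise orthogonal and are permuted by $H$.

Let $p_q$ be the orthogonal projection onto $\ell^2(\{\eta=q\})$. We have $p_q\Phi=p_q$ on $\ell^2(\{\eta\leq q\})$. Hence $p_q$ kills $V_{<q}$ and maps $W_q$ onto $\ell^2(\{\eta=q\})$. The orthogonal sum of the maps $p_q|_{W_q}$ is therefore a bounded equivariant map $\bigoplus_qW_q\to\ell^2(I)$ with dense image, and so $\bigoplus_qW_q$ has dimension at least $c$. This space lies in the closure of the image of $\Phi$. Thus $\ker\Phi$ has dimension zero, and $\Phi$ is injective.
\end{proof}

\section{The Cohen--Lyndon Property for One-Relator Products}\label{section:CL}

For the rest of the paper, we write
\[
F=A*B,\qquad w=a_1b_1\cdots a_nb_n,\qquad N=\nc{w},\qquad G=F/N,
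\]
and let $\pi\colon F\to G$ be the quotient map. Let $\mathcal T$ be the Bass--Serre tree of $F$. Its edge set is $F$, and the edge $f$ is oriented from the vertex $fA$ to the vertex $fB$. The geodesic from $fB$ to $fwB$ is a fundamental segment of the axis of $fwf^{-1}$. It crosses the edges $fs_0,\ldots,fs_{2n-1}$ in this order, with signs $\varepsilon_i=(-1)^{i+1}$.

\begin{theorem}\label{theorem:CL}
Let $A,B$ be arbitrary groups, and let $\varphi$ be a separating solution of $w$ with kernel $M$. Then:
\begin{enumerate}
\item $N$ has a free basis $\{fwf^{-1}\}$, where $f$ ranges over a transversal of $N$ in $F$;
\item $A$ and $B$ embed in $G$;
\item $M/N$ is a free product of a free group and copies of $A\cap M$ and $B\cap M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q=\varphi(F)$ and $S=\{\varphi(s_0),\ldots,\varphi(s_{2n-1})\}$. The group $M$ is the fundamental group of a graph of groups with trivial edge groups, whose underlying graph $\Gamma=M\backslash\mathcal T$ has edge set $Q$. For each $q\in Q$, choose $f_q\in\varphi^{-1}(q)$ and put $w_q=f_qwf_q^{-1}\in M$. A fundamental segment of the axis of $w_q$ projects to a closed path $\gamma_q$ in $\Gamma$. Since $\varphi$ is separating, $\gamma_q$ crosses each edge of $qS$ exactly once, and it crosses no other edge.

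Take $\prec$ and $e_q$ from Corollary \ref{corollary:wellorder}. The edges $e_q$ are distinct. The path $\gamma_q$ crosses $e_q$ once, and any other edge $e_p$ which it crosses has $p\prec q$. Let $\Gamma_0$ be obtained from $\Gamma$ by deleting the interiors of all the $e_q$. By transfinite induction on $q$, the endpoints of $e_q$ can be joined in $\Gamma_0$. Hence $\Gamma_0$ is connected. Choosing a maximal tree in $\Gamma_0$, we obtain
\[
M=M_0*\langle x_q\mid q\in Q\rangle .
\]
Here $M_0$ is the fundamental group of the graph of groups over $\Gamma_0$, and the second factor is free on letters $x_q$ corresponding to the edges $e_q$.

After replacing $f_q$ by another element of $Mf_q$, we can read off from $\gamma_q$ that
\[
w_q=x_q^{\pm1}u_q,\qquad\text{where } u_q\in M_0*\langle x_p\mid p\prec q\rangle .
\]
Consider the endomorphism of $M$ which fixes $M_0$ pointwise and sends each $x_q$ to $w_q$. By transfinite induction, it restricts to an automorphism of $M_0*\langle x_p\mid p\preceq q\rangle$ for every $q$. So it is an automorphism, and
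\[
M=M_0*\langle w_q\mid q\in Q\rangle,
\]
with the second factor free on the $w_q$.

Every conjugate of $w$ in $F$ is conjugate in $M$ to some $w_q$. Thus $N$ is the kernel of the retraction $M\to M_0$ killing the $w_q$. It follows that $N$ is free on the elements $(\mu f_q)w(\mu f_q)^{-1}$ with $\mu\in M_0$ and $q\in Q$, and that the elements $\mu f_q$ form a transversal of $N$ in $F$. This proves (1). Also $M/N\cong M_0$, which proves (3). Finally, $A\cap M$ and $B\cap M$ are conjugate in $M$ into $M_0$, so they meet $N$ trivially. This proves (2).
\end{proof}

For $\Sigma\subseteq G$, let $N_\Sigma$ be the subgroup generated by all $fwf^{-1}$ with $\pi(f)\in\Sigma$. It is the normal closure in $N$ of a subset of the above basis. We record the consequences that will be used below.

\begin{corollary}\label{corollary:free}
Suppose that $w$ has a separating solution. Then, $[fwf^{-1}]\mapsto\pi(f)$ defines an isomorphism of $\Z G$-modules $N^{\ab}\cong\Z G$, and $N/N_\Sigma$ is a free group for every $\Sigma\subseteq G$.
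\end{corollary}

We now produce separating solutions. Recall that locally indicable groups are left-orderable \cite{BurnsHale}. We need two further known results.

\begin{theorem}[{\cite[Theorem D]{GMW}}]\label{theorem:subword}
If $A$ and $B$ are left-orderable, then no proper non-empty subword of $w$ lies in $N$.
\end{theorem}

In particular, if $A$, $B$ and $G$ are left-orderable, then $\pi$ is a separating solution.

\begin{theorem}[Howie \cite{Howie82,Howie87}; see also \cite{HelferWise}]\label{theorem:howie}
The following groups are locally indicable.
\begin{enumerate}
\item The group $G$, if $A,B$ are locally indicable and $w$ is not a proper power.
\item The fundamental group of a staggered $2$-complex in which no $2$-cell is attached along a proper power.
\end{enumerate}
\end{theorem}

For our purposes, a $2$-complex is \emph{staggered} if its $2$-cells are attached along immersed loops, and there are total orders on the edges and on the $2$-cells for which the greatest edge and the least edge of a $2$-cell are strictly increasing functions of that cell.

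\begin{proposition}\label{proposition:solutions}
The word $w$ has a separating solution in each of the following cases.
\begin{enumerate}
\item $w$ is orderably solvable and is not a proper power. In this case $G$ is left-orderable.
\item There are locally indicable quotients $\bar A,\bar B$ of $A,B$ in which all the $a_i$ and $b_i$ remain non-trivial, and the image $\bar w\in\bar A*\bar B$ of $w$ is not a proper power.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $\psi$ be a homomorphism from $F$ onto a left-orderable group $Q$ which kills $w$ and is injective on both factors. Its kernel $M$ acts freely on $\mathcal T$, and the graph $M\backslash\mathcal T$ has edge set $Q$. For each $q\in Q$, attach a $2$-cell along the closed path with edges $q\psi(s_0),\ldots,q\psi(s_{2n-1})$. These paths are immersed and represent conjugates of $w$, so they are not proper powers. The resulting complex has fundamental group $M/N$.

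Order both the edges and the $2$-cells by a right-invariant order on $Q$. If $q<q'$, then $q\psi(s_i)<q'\psi(s_i)$ for all $i$, so the complex is staggered. By Theorem \ref{theorem:howie}, $M/N$ is locally indicable. Thus $G$ is an extension of one left-orderable group by another, and is left-orderable. Theorem \ref{theorem:subword} now applies.

For (2), the group $\bar A*\bar B/\nc{\bar w}$ is left-orderable by Theorem \ref{theorem:howie}. By Theorem \ref{theorem:subword} for $\bar w$, the natural map from $F$ to this group is a separating solution.
\end{proof}

\section{Coherence for One-Relator Products}\label{section:coherence}

Throughout this section, $A$ and $B$ are torsion-free and $\varphi\colon F\to Q$ is a separating solution of $w$. Note that $\varphi$ factors through $G$. Fix a left-invariant order on $Q$ and a finitely generated subgroup $H\leq G$. Put $L=\pi^{-1}(H)$ and $\U=\U(H)$, and let $L$ act on $\U$ by left multiplication through $\pi$.

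As in \cite{JL,JLS}, we first prove that a relation module of $H$ is finitely generated, and then pass to a finite presentation. The use of the Cohen--Lyndon property for the second step follows \cite{JLS}. For the first step, we minimise an Euler characteristic, in the spirit of Feighn and Handel \cite{FeighnHandel}. The dimensions that occur are integers by construction, which is why the Atiyah conjecture is not needed.

Let $\Lambda\leq L$ be finitely generated. A \emph{derivation} is a map $d\colon\Lambda\to\U$ such that $d(\lambda\mu)=d(\lambda)+\lambda d(\mu)$. It is \emph{inner} on a subgroup if it has the form $\lambda\mapsto(\lambda-1)u$ there. Every derivation restricts to a homomorphism on $\Lambda\cap N$, and
\begin{equation}\label{equation:equivariant}
d(\lambda r\lambda^{-1})=\lambda d(r)\qquad\text{for }\lambda\in\Lambda,\ r\in\Lambda\cap N.
\end{equation}

\begin{definition}
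Let $\Der(\Lambda)$ be the right $\U$-module of derivations which are inner on the $\Lambda$-stabiliser of each vertex of $\mathcal T$. Let $\W(\Lambda)$ be the set of $F$-conjugates of $w$ lying in $\Lambda$. Let $\Der_0(\Lambda)\leq\Der(\Lambda)$ consist of the derivations which vanish on $\W(\Lambda)$.
\end{definition}

\begin{lemma}\label{lemma:derivations}
The set $\W(\Lambda)$ is a finite union of $\Lambda$-conjugacy classes. If $w_1,\ldots,w_c$ represent these classes, then the evaluation map
\[
\Der(\Lambda)\to\U^c,\qquad d\mapsto(d(w_1),\ldots,d(w_c)),
\]
is surjective. Its kernel $\Der_0(\Lambda)$ is finitely generated and projective, and its dimension is a non-negative integer.
\end{lemma}

\begin{proof}
By the Kurosh subgroup theorem, $\Lambda$ is a free product of finitely many groups, say $\kappa$ of them, each of which is a non-trivial vertex stabiliser or an infinite cyclic group acting freely on $\mathcal T$. Every non-trivial vertex stabiliser is conjugate to one of these factors. A derivation which is inner on a subgroup is inner on its conjugates, and derivations can be prescribed independently on the free factors.

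A non-trivial vertex stabiliser is torsion-free and embeds in $H$, by Theorem \ref{theorem:CL}. So it contains an element $\lambda$ for which $\pi(\lambda)-1$ is invertible in $\U$, and its inner derivations form a copy of $\U$. The derivations of an infinite cyclic group also form a copy of $\U$. Hence $\Der(\Lambda)\cong\U^\kappa$.

Now let $w_j=f_jwf_j^{-1}$, for $1\leq j\leq c$, be any elements of $\W(\Lambda)$ which are pairwise non-conjugate in $\Lambda$. We show that evaluation on them is surjective.

Let $\theta$ be a $\Lambda$-equivariant function from the edges of $\mathcal T$ to $\U$. For vertices $x,y$, write $\theta[x,y]$ for the signed sum of $\theta$ along the geodesic from $x$ to $y$. Fix a vertex $o$, and put $d_\theta(\lambda)=\theta[o,\lambda o]$. This is a derivation, and for every vertex $v$ we have
\[
d_\theta(\lambda)=(1-\lambda)\,\theta[o,v]+\theta[v,\lambda v].
\]
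So $d_\theta\in\Der(\Lambda)$. Taking $v=f_jB$ and using $\pi(w_j)=1$, we get
\begin{equation}\label{equation:value}
d_\theta(w_j)=\sum_{i=0}^{2n-1}\varepsilon_i\,\theta(f_js_i).
\end{equation}

Let $i_0$ be the unique index for which $\varphi(s_{i_0})$ is greatest. Put $e_j=f_js_{i_0}$ and $q_j=\varphi(e_j)$. The edges $e_j$ lie in distinct $\Lambda$-orbits, since $\lambda e_j=e_k$ implies $\lambda w_j\lambda^{-1}=w_k$. Given a column vector $u\in\U^c$, define $\theta(\lambda e_k)=\lambda u_k$ for $\lambda\in\Lambda$, and let $\theta$ vanish on all other edges. By \eqref{equation:value}, the column of values $d_\theta(w_j)$ is
\[
\varepsilon_{i_0}(1+P)u,
\]
where $P_{jk}$ is a signed sum of the elements $\pi(\lambda)$ such that $\lambda e_k=f_js_i$ for some $i\neq i_0$. For such $\lambda$,
\[
\varphi(\lambda)q_k=\varphi(f_j)\varphi(s_i)<\varphi(f_j)\varphi(s_{i_0})=q_j .
\]
By Lemma \ref{lemma:triangular}, $1+P$ is invertible over $\U$. Thus evaluation is surjective.

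Comparing dimensions gives $c\leq\kappa$, so there are finitely many classes. When the $w_j$ represent all of them, the kernel is $\Der_0(\Lambda)$ by \eqref{equation:equivariant}, and $\Der_0(\Lambda)\oplus\U^c\cong\U^\kappa$.
\end{proof}

\begin{proposition}\label{proposition:support}
There is a finitely generated subgroup $\Lambda\leq L$ with $\pi(\Lambda)=H$, such that the image of $\Lambda\cap N$ in $N^{\ab}$ is generated as a $\Z H$-module by finitely many elements of $\W(\Lambda)$.
\end{proposition}

\begin{proof}
Among the finitely generated subgroups of $L$ mapping onto $H$, choose $\Lambda$ so that the integer $\dim\Der_0(\Lambda)$ is minimal.

Let $\Lambda'$ be generated by $\Lambda$ and finitely many conjugates of $w$. Restriction gives a map
\begin{equation}\label{equation:restriction}
\Der_0(\Lambda')\to\Der_0(\Lambda).
\end{equation}
It is injective, because a derivation in its kernel vanishes on a generating set of $\Lambda'$. Its image is a direct summand, and by minimality a complement has dimension zero. So \eqref{equation:restriction} is an isomorphism.

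Identify $N^{\ab}$ with $\Z G$ using Corollary \ref{corollary:free}. By Lemma \ref{lemma:derivations}, the image of $\W(\Lambda)$ is a finite union $\Sigma\subseteq G$ of cosets $Hg$. Given $r\in\Lambda\cap N$, we must show that its class $[r]\in\Z G$ is supported on $\Sigma$. Let $Hg$ be a coset outside $\Sigma$. Let $\rho\colon\Z G\to\Z H$ be the $\Z H$-linear map which sends $g$ to $1$ and vanishes on all other cosets. It suffices to show that $\rho([r])=0$.

Write $r$ as a product of conjugates of $w^{\pm1}$, and let $\Lambda'$ be generated by $\Lambda$ and these conjugates. By Lemma \ref{lemma:derivations} and \eqref{equation:equivariant}, there is $d\in\Der(\Lambda')$ with $d(v)=\rho([v])$ for all $v\in\W(\Lambda')$. In particular, $d(r)=\rho([r])$.

Since $Hg$ lies outside $\Sigma$, the restriction $d|_\Lambda$ belongs to $\Der_0(\Lambda)$. As \eqref{equation:restriction} is onto, $d|_\Lambda$ is also the restriction of some $d'\in\Der_0(\Lambda')$. The element $r$ lies in $\Lambda$ and is a product of elements of $\W(\Lambda')^{\pm1}$. Therefore $\rho([r])=d(r)=d'(r)=0$.
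\end{proof}

To make use of this, we need subgroups that are well placed in $L$. Fix a Kurosh decomposition of $L$ as the free product of vertex stabilisers $L_i$, for $i\in J$, and a free group with basis $X$. Call a subgroup of $L$ \emph{standard} if it is generated by a finite subset $X'\subseteq X$ and by finitely generated subgroups $L_i'\leq L_i$, for $i$ in a finite set $J'\subseteq J$. It is then the free product of the groups $L_i'$ and $\langle X'\rangle$. Every finite subset of $L$ lies in a standard subgroup.

\begin{lemma}\label{lemma:standard}
Let $\Delta\leq L$ be a standard subgroup.
\begin{enumerate}
\item The map $(\Delta\cap N)^{\ab}\to N^{\ab}$ is injective.
\item For any $V\subseteq\Delta\cap N$, the map $\Delta/\nc{V}_\Delta\to L/\nc{V}_L$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Realise the decomposition of $L$ by a graph of groups with one central vertex carrying the trivial group, an edge to a vertex carrying $L_i$ for each $i\in J$, and a loop for each $x\in X$. Let $\mathcal T_L$ be its Bass--Serre tree. By Theorem \ref{theorem:CL}(2), $N$ acts freely on $\mathcal T_L$.

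Take the base edges of $\mathcal T_L$ corresponding to $J'$ and $X'$. Their $\Delta$-translates form a subtree $\mathcal T_\Delta$, and two edges of $\mathcal T_\Delta$ in the same $L$-orbit are in the same $\Delta$-orbit. Since edge stabilisers are trivial, the map of graphs
\[
(\Delta\cap N)\backslash\mathcal T_\Delta\to N\backslash\mathcal T_L
\]
is injective on edges. It is therefore injective on first homology, which proves (1).

For (2), each $L_i'$ embeds in $\Delta/\nc{V}_\Delta$, because it embeds in $G$. The group $L/\nc{V}_L$ is obtained from $\Delta/\nc{V}_\Delta$ by amalgamating with $L_i$ along $L_i'$ for each $i\in J'$, and then taking the free product with the remaining factors of $L$. The normal form theorem for amalgams gives (2).
\end{proof}

\begin{theorem}\label{theorem:coherence}
Let $A,B$ be torsion-free coherent groups, and suppose that $w$ has a separating solution. Then, $G=A*B/\nc{w}$ is coherent.
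\end{theorem}

\begin{proof}
We show that $H$ is finitely presented. Take $\Lambda$ from Proposition \ref{proposition:support}, let $\Delta\supseteq\Lambda$ be a standard subgroup, and put $R=\Delta\cap N$. Thus $\Delta/R=H$.

\begin{claim}
The $\Z H$-module $R^{\ab}$ is finitely generated.
\end{claim}

\begin{proof}
For each $\delta$ in a finite generating set of $\Delta$, choose $\lambda_\delta\in\Lambda$ with $\pi(\lambda_\delta)=\pi(\delta)$. Then $R$ is the normal closure in $\Delta$ of $\Lambda\cap N$ and the finitely many elements $\delta\lambda_\delta^{-1}$. By Lemma \ref{lemma:standard}(1), the image of $\Lambda\cap N$ in $R^{\ab}$ is isomorphic to its image in $N^{\ab}$. The latter is finitely generated by Proposition \ref{proposition:support}.
\end{proof}

Let $r_1,\ldots,r_k\in R$ represent module generators of $R^{\ab}$. Each $r_i$ is a finite product of conjugates of $w^{\pm1}$. So there is a finite union $\Sigma$ of cosets $Hg$ such that all the $r_i$ lie in $N_\Sigma$. The subgroup $N_\Sigma$ is the normal closure in $L$ of a finite set $V$ of conjugates of $w$, one for each of these cosets.

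The image of $R$ in $N/N_\Sigma$ has trivial abelianisation, since all $\Delta$-conjugates of the $r_i$ die there. But $N/N_\Sigma$ is free by Corollary \ref{corollary:free}, and a perfect subgroup of a free group is trivial. Hence $R\subseteq N_\Sigma=\nc{V}_L$.

Finally, let $\Delta'$ be a standard subgroup containing $\Delta$ and $V$, and put $K=\Delta'/\nc{V}_{\Delta'}$. As $A$ and $B$ are coherent, $\Delta'$ is finitely presented, and so is $K$. By Lemma \ref{lemma:standard}(2), $R$ has trivial image in $K$. We thus obtain homomorphisms
\[
H=\Delta/R\longrightarrow K\longrightarrow H,
\]
the second induced by $\pi$, whose composition is the identity. A retract of a finitely presented group is finitely presented, so $H$ is finitely presented.
\end{proof}

Combining Theorems \ref{theorem:CL} and \ref{theorem:coherence} with Proposition \ref{proposition:solutions} gives the following. Its first case yields Theorem \ref{letter:main} and Corollary \ref{letter:cartesian}.

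\begin{corollary}\label{corollary:main}
Let $A,B$ be torsion-free coherent groups. Then, $A*B/\nc{w}$ is coherent and $\nc{w}$ has the Cohen--Lyndon property in each of the following cases.
\begin{enumerate}
\item $w$ is orderably solvable and is not a proper power. In this case $A*B/\nc{w}$ is also left-orderable.
\item The letters of $w$ remain non-trivial in locally indicable quotients of $A$ and $B$, and the image of $w$ in the free product of these quotients is not a proper power.
\end{enumerate}
\end{corollary}

\end{document}
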